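\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\rank}{rank}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Capacity Theorem for\\
Secure Distributed Batch Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In secure distributed batch matrix multiplication (SDBMM), a user retrieves
products of random $L\times K$ and $K\times M$ matrices over a large finite field
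from $N$ servers, any $X$ of which must learn nothing about the factors. Jia and
Jafar proved that the capacity is $(1-X/N)^+$ for outer products and tends to
$(1-2X/N)^+$ for long inner products, as part of a seven-case theorem covering
general dimensions. We give a short, self-contained proof of the whole theorem by
reading its cases off one two-sided bound. The upper bound comes from a single
entropy recursion on the servers' answers, with no reduction to private information
retrieval. The lower bound comes from a single interpolation formula, applied once
to the matrices and once to their entrywise discrete logarithms. The logarithms
turn an outer product into a linear function with $L+M-1$ coordinates, whether or
not some entries vanish.
\end{abstract}

\section{Introduction}
When sensitive matrices are kept on outside servers, secret sharing can hide them
from any small coalition while still letting a user obtain their products. The
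price is extra communication. Chang and Tandon \cite{CT} began the
information-theoretic study of this price, measuring it by the rate, which is the
entropy of the product divided by the download. Jia and Jafar \cite{JJ} formulated
the batch version, SDBMM, and found that the best rate depends on the shape of the
matrices. Their main theorem \cite[Theorem 2]{JJ} concerns the basic setting, in
which both factors are secured and the user knows neither. That theorem is the
subject of this work.

The proof in \cite{JJ}, which is the only one we know of, has many parts. Its
converse reduces SDBMM to a multi-message private information retrieval (PIR)
problem, and bounds that problem through four lemmas and two recursions. Its
achievability uses four schemes: one that retrieves both factors, one based on cross
subspace alignment (CSA), one for scalars and one for outer products. The last two
need auxiliary secret sharings, for flags that mark zeros, for pivot positions and
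for normalized vectors. The rates are then evaluated by an asymptotic formula for
the entropy of a random product, derived in three cases from three further lemmas.

We simplify each of these parts.
\begin{enumerate}
\item \emph{Achievability.} We take logarithms entry by entry, and give $0$ a
logarithm too large to be confused with any other. An outer product then becomes an
array $(u_i+v_j)$. Unlike a matrix of rank at most one, such an array is always a
linear function of its first row and column. This removes the flags, the pivots and
the normalization. It also covers the regime for which \cite{JJ} retrieves both
factors, so that one interpolation lemma replaces all four schemes.
\item \emph{Converse.} We track a quantity that involves only $X$ or fewer answers
at a time, and is therefore unaffected by the value of the right factor. It obeys
one recursion, valid for both $N\le 2X$ and $N>2X$. No PIR problem is needed.
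\item \emph{Entropy.} Only a lower bound on the entropy of the product is needed,
and one application of the chain rule gives it for all dimensions.
\end{enumerate}

Several ingredients come from earlier work. Passing to discrete logarithms and adding
them in a larger prime field is the idea of \cite{JJ} for scalars; it reappears in
\cite{LYJ}, where zeros are again handled separately. Our interpolation lemma is a
polynomial form of the CSA scheme of \cite{JSJ,JJ}, built on Shamir sharing
\cite{Shamir}, and we claim no novelty for it. Makkonen, Karpuk and Hollanti
\cite{MKH} describe CSA through evaluation codes, and Fosli, Ishai, Kolobov and
Wootters \cite{FIKW} obtain the same rate for polynomials of any degree. The
mechanism of the recursion, which alternates decoding with Han's inequality, is due
to Sun and Jafar \cite{SJ}. Conditioning on the storage of $X$ servers is from
\cite{JSJ}, and the term for an incomplete last block appears in the multi-message
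PIR bound of Banawan and Ulukus \cite{BU}. The bound $1-X/N$ goes back to
\cite{CT}. None of these results is assumed below. Apart from elementary algebra and
entropy identities, we use only Han's inequality and Bertrand's postulate.

{\it Notation:} We write $[n]=\{1,\dots,n\}$ and $x^+=\max(x,0)$. A set used as an
index denotes the corresponding tuple, as in $\Delta_\cT=(\Delta_n)_{n\in\cT}$.
Entropies are in base $q$, and $U(i,j)$ is the $(i,j)$ entry of a matrix $U$.

\section{Problem Statement}
We use the model of \cite{JJ}. Fix positive integers $L,K,M,N,X$. For a batch size
$S$, let $\bA=(\bA_s)_{s\in[S]}$ and $\bB=(\bB_s)_{s\in[S]}$ consist of independent
uniform matrices $\bA_s\in\F_q^{L\times K}$ and $\bB_s\in\F_q^{K\times M}$. The user
wants $\bA\bB=(\bA_s\bB_s)_{s\in[S]}$. Server $n\in[N]$ holds shares $\tA^n$ of
$\bA$ and $\tB^n$ of $\bB$, and sends an answer $\Delta_n$. Put $\tA=\tA^{[N]}$ and
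$\tB=\tB^{[N]}$. A scheme, which need not be linear, must satisfy three conditions.
\begin{description}
\item[Separate encoding.] The $2S$ matrices are shared independently of one another,
and each is a function of its $N$ shares. In particular, $(\bA,\tA)$ is independent
of $(\bB,\tB)$.
\item[Security.] If $\cX\subseteq[N]$ and $|\cX|\le X$, then $(\tA^\cX,\tB^\cX)$ is
independent of $(\bA,\bB)$.
\item[Correctness.] Each $\Delta_n$ is a function of $(\tA^n,\tB^n)$, and $\bA\bB$
is a function of $\Delta_{[N]}$.
\end{description}
Let $D$ be the expected total download in $q$-ary symbols, so that
$D\ge\sum_nH(\Delta_n)$. The rate is $R=H(\bA\bB)/D$. The capacity $C$, called
$C_{(\bA\bB,\phi)}$ in \cite{JJ}, is the supremum of the rates attainable as
$q\to\infty$, over all schemes and batch sizes. It is $0$ if no scheme exists. Limits
in $L,K,M$ are taken after the limit in $q$, with $N$ and $X$ fixed.

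\section{Results}
\subsection{A Two-Sided Bound}
For $N>X$, define
\begin{equation}
m=\min(L,K,M),\qquad
\rho=\min\Big(1,\frac{X}{N-X}\Big),\qquad
\Gamma=\sum_{k=0}^{K-1}\rho^{\lfloor k/m\rfloor}.
\end{equation}

\begin{theorem}\label{thm:bound}
If $N>X$, then
\begin{equation}\label{eq:bound}
m(L+M-m)\,\max\left\{\frac{1-X/N}{K(L+M-1)},\ \frac{1-2X/N}{LM}\right\}
\ \le\ C\ \le\ \Big(1-\frac XN\Big)\frac{m}{\Gamma}.
\end{equation}
\end{theorem}
The upper bound is proved in Section \ref{sec:converse}, for every $q$. The lower
bound is proved in Section \ref{sec:ach}, by schemes that exist for every large $q$.

\subsection{Entropy of a Random Product}
The factor $m(L+M-m)$ in \eqref{eq:bound} comes from the following estimate.

\begin{lemma}\label{lem:entropy}
As $q\to\infty$, we have $H(\bA_1\bB_1)\ge m(L+M-m)-o(1)$.
\end{lemma}
\begin{proof}
Write $\bB_1=[\,B'\mid B''\,]$, where $B'$ has $m$ columns. By the chain rule, and
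because conditioning cannot increase entropy,
\[
H(\bA_1\bB_1)\ \ge\ H(\bA_1B'\mid B')+H(\bA_1B''\mid \bA_1,B')
\ =\ L\,\E[\rank B']+(M-m)\,\E[\rank\bA_1].
\]
The equality holds because a linear map sends a uniform vector to a uniform element
of its image. Each of $B'$ and $\bA_1$ contains a uniform $m\times m$ submatrix, which
is invertible with probability $\prod_{i=1}^m(1-q^{-i})\to1$. So both expected ranks
are at least $m-o(1)$.
\end{proof}

\subsection{Capacity of SDBMM}
\begin{theorem}[{Jia and Jafar \cite[Theorem 2]{JJ}}]\label{thm:main}
The capacity satisfies the following.
\begin{enumerate}
\item[(a)] If $N\le X$, then $C=0$.
\item[(b)] If $N>X$ and $K=1$, then $C=1-X/N$.
\item[(c)] If $X<N\le2X$ and $K/\min(L,M)\to\infty$, then $C\to0$.
\item[(d)] If $N>2X$ and $K/\min(L,M)\to\infty$, then $C\to1-2X/N$.
\item[(e)] If $N>X$, $K\le\min(L,M)$ and $\max(L,M)/K\to\infty$, then $C\to1-X/N$.
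\item[(f)] If $X<N\le2X$, then $C\le(1-X/N)\,m/K$.
\item[(g)] If $N>2X$, then
$\displaystyle C\le\Big(1-\frac XN\Big)
\Bigg(\sum_{j=0}^{\lfloor K/m\rfloor-1}\Big(\frac{X}{N-X}\Big)^{j}\Bigg)^{-1}$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $N\le X$, all the answers together are independent of $\bA\bB$, which is not
constant. No scheme exists, and (a) holds. The other cases are substitutions in
\eqref{eq:bound}.

If $K\le\min(L,M)$, then $m=\Gamma=K$, so
\[
\Big(1-\frac XN\Big)\Big(1-\frac{K-1}{L+M-1}\Big)\le C\le1-\frac XN .
\]
This gives (b) and (e).

If $X<N\le2X$, then $\rho=1$ and $\Gamma=K$. This gives (f), and hence (c).

If $N>2X$, then $\rho=X/(N-X)<1$ and
$\Gamma\ge m\sum_{j=0}^{\lfloor K/m\rfloor-1}\rho^j$, which gives (g). As
$K/\min(L,M)\to\infty$, the bound in (g) tends to $(1-X/N)(1-\rho)=1-2X/N$. Once
$K\ge\min(L,M)$, we have $m(L+M-m)=LM$, so the lower bound in \eqref{eq:bound} is at
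least $1-2X/N$. This gives (d).
\end{proof}

Theorem \ref{thm:bound} also gives slightly more than is stated in \cite{JJ}.

\begin{corollary}
Let $N>X$. If $K>\min(L,M)$, then $(1-2X/N)^+\le C<1-X/N$. If $\min(L,M)=1$ and
$N\le2X$, then $C=(1-X/N)/K$.
\end{corollary}
\begin{proof}
In the first case $m(L+M-m)=LM$ and $\Gamma>m$. In the second case $m=1$ and
$\Gamma=K$, so the two sides of \eqref{eq:bound} agree.
\end{proof}
The corresponding statements in \cite[Remark 3]{JJ} assume $K>2\min(L,M)$ for the
strict inequality, and $L=M=1$ for the exact value.

\section{Converse}\label{sec:converse}
Fix any scheme with $N>X$. Let $\cX$ consist of $X$ servers whose answers have the
largest entropies, and let $\cY=[N]\setminus\cX$. Then
\begin{equation}\label{eq:Dprime}
D':=\sum_{n\in\cY}H(\Delta_n)\le\Big(1-\frac XN\Big)D .
\end{equation}
It therefore suffices to prove that $H(\bA\bB)\le (m/\Gamma)D'$.

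\subsection{Converse for Theorem \ref{thm:bound}: $K\le\min(L,M)$}
Here $\Gamma=m$. The shares $(\tA^\cX,\tB^\cX)$ are independent of $\bA\bB$, and
together with $\Delta_\cY$ they determine it. Hence
\[
H(\bA\bB)=H(\bA\bB\mid\tA^\cX,\tB^\cX)\le H(\Delta_\cY)\le D'.
\]

\subsection{Converse for Theorem \ref{thm:bound}: $K>\min(L,M)$}
Transposing all products exchanges $L$ and $M$, so we may assume $m=M$. Cut the $K$
column indices into $r=\lceil K/M\rceil$ consecutive blocks of size $M$, the last
possibly shorter. Let $W_j$ consist of the columns in block $j$ of all the matrices
$\bA_s$. The user can be made to decode any one block. Indeed, let $b_j$ be the value
of $\bB$ in which every $\bB_s$ consists of the columns in block $j$ of the
$K\times K$ identity matrix, padded with zero columns. On the event $\bB=b_j$, the
product $\bA\bB$ reveals $W_j$.

We disclose the blocks one at a time. For $0\le j\le r$, put
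\[
G_j=(\tA^\cX,\ \tB,\ W_1,\dots,W_j).
\]

\begin{lemma}\label{lem:blind}
If $|\cT|\le X$, then $H(\Delta_\cT\mid G_j,\bB=b)=H(\Delta_\cT\mid G_j)$ for every
value $b$ of $\bB$.
\end{lemma}
\begin{proof}
Let $h(y)=H(\Delta_\cT\mid\tA^\cX,W_{[j]},\tB=y)$. The pair $(\bA,\tA)$ is independent
of $\tB$, and $\Delta_\cT$ is a function of $\tA$ and $\tB^\cT$. So $h(y)$ depends only
on the shares $y^\cT$. Since $\bB$ is a function of $\tB$, the two sides of the claim
are $\E[h(\tB)\mid\bB=b]$ and $\E[h(\tB)]$. They are equal because $\tB^\cT$ is
independent of $\bB$.
\end{proof}

Let $\E_\cT$ denote the average over all $\cT\subseteq\cY$ of size
$\min(X,N-X)=\rho|\cY|$. Han's inequality \cite[Theorem 17.6.1]{Cover} states that
$\E_\cT H(Y_\cT)\ge\rho H(Y_\cY)$ for any discrete random variables
$(Y_n)_{n\in\cY}$. It holds for conditional entropies too, by applying it to each
value of the condition. Define
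\[
u_j=\rho^{-1}\,\E_\cT H(\Delta_\cT\mid G_j).
\]
By Lemma \ref{lem:blind}, $u_j$ is unchanged if we also condition on any event
$\bB=b$. Thus, for $j\in[r]$,
\begin{align}
u_{j-1}&\ge H(\Delta_\cY\mid G_{j-1},\bB=b_j)\label{eq:s1}\\
&=H(W_j,\Delta_\cY\mid G_{j-1},\bB=b_j)\label{eq:s2}\\
&=H(W_j)+H(\Delta_\cY\mid G_j,\bB=b_j)\label{eq:s3}\\
&\ge H(W_j)+\rho\,u_j.\label{eq:s4}
\end{align}
Here \eqref{eq:s1} is Han's inequality. For \eqref{eq:s2}, note that $G_{j-1}$
determines $\Delta_\cX$, so adding $\Delta_\cY$ determines $\bA\bB$ and hence $W_j$.
Line \eqref{eq:s3} is the chain rule, since $W_j$ is independent of $(G_{j-1},\bB)$ by
security and separate encoding. In \eqref{eq:s4} we keep only the answers in $\cT$ and
average over $\cT$.

Each server of $\cY$ lies in a fraction $\rho$ of the sets $\cT$, so $u_0\le D'$ by
subadditivity. Also $u_r\ge0$, and each column index contributes $SL$ to the entropy
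of its block. Unrolling the recursion gives
\[
D'\ \ge\ u_0\ \ge\ \sum_{j=1}^r\rho^{j-1}H(W_j)\ =\ SL\,\Gamma .
\]
Therefore $H(\bA\bB)\le SLM\le(m/\Gamma)D'$, which proves the upper bound in
Theorem \ref{thm:bound}.\qed

\section{Achievability}\label{sec:ach}
\subsection{An Interpolation Scheme}
\begin{lemma}\label{lem:interp}
Let $\F$ be a finite field with at least $2N$ elements. Let
$f:\F^a\times\F^{a'}\to\F^d$ be a polynomial map of total degree at most $e\ge1$, and
suppose $S=N-eX\ge1$. Then inputs $U_s\in\F^a$ and $V_s\in\F^{a'}$, $s\in[S]$, can be
separately encoded and $X$-securely shared so that the user recovers every
$f(U_s,V_s)$ by downloading $d$ elements of $\F$ from each server.
\end{lemma}
\begin{proof}
Choose distinct points $\alpha_1,\dots,\alpha_N,\beta_1,\dots,\beta_S\in\F$. Put
\[
\widehat U_s(z)=U_s+(z-\beta_s)\,\xi_s(z),\qquad
\widehat V_s(z)=V_s+(z-\beta_s)\,\eta_s(z),
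\]
where $\xi_s,\eta_s$ are fresh independent uniform vector polynomials of degree less
than $X$. Server $n$ stores $\widehat U_s(\alpha_n)$ and $\widehat V_s(\alpha_n)$ for
all $s$. The values of $\xi_s$ and $\eta_s$ at any $X$ distinct points are independent
and uniform, and $\alpha_n\ne\beta_s$. So the shares at any $X$ servers are uniform
whatever the inputs are. As $N>X$, all $N$ shares of an input determine it.

Let $\lambda_s$ be the polynomial of degree $S-1$ that equals $1$ at $\beta_s$ and $0$
at every other $\beta_{s'}$, and set
\[
P(z)=\sum_{s\in[S]}\lambda_s(z)\,f\big(\widehat U_s(z),\widehat V_s(z)\big).
\]
Server $n$ computes $P(\alpha_n)$ from its shares and sends it. Since
$\deg P\le S-1+eX=N-1$, the user can interpolate $P$ and read off
$P(\beta_s)=f(U_s,V_s)$.
\end{proof}

\subsection{Proof of Achievability for Theorem \ref{thm:bound}}
The $S$ products are independent, so a scheme has rate $H(\bA_1\bB_1)/(D/S)$. By Lemma
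\ref{lem:entropy}, it suffices to make $S/D$ approach each of the two terms of the
maximum in \eqref{eq:bound}. We take $q\ge2N$.

\subsubsection{Sharing the Matrices}
The second term is positive only if $N>2X$. In that case apply Lemma \ref{lem:interp}
over $\F_q$ to $U_s=\bA_s$, $V_s=\bB_s$ and $f(U,V)=UV$. Here $e=2$ and $d=LM$, so
\[
\frac SD=\frac{N-2X}{NLM}=\frac{1-2X/N}{LM}.
\]

\subsubsection{Sharing the Logarithms}
Let $\gamma$ generate $\F_q^\times$, and define an injection
$\ell:\F_q\to\mathbb Z$ by
\[
\ell(\gamma^i)=i\quad(0\le i\le q-2),\qquad \ell(0)=2q .
\]
For any $x,y\in\F_q$, the integer $\sigma=\ell(x)+\ell(y)$ lies in $[0,4q]$ and
determines $xy$. Namely, $xy=\gamma^\sigma$ if $\sigma<2q$, and $xy=0$ otherwise. By
Bertrand's postulate there is a prime $p$ with $4q<p<8q$. The residue of $\sigma$
modulo $p$ then determines $\sigma$, and hence $xy$.

Apply $\ell$ to every entry of $\bA_s$ and $\bB_s$, obtaining
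$U_s\in\F_p^{L\times K}$ and $V_s\in\F_p^{K\times M}$. For such matrices $U,V$, write
$\sigma_{ikj}=U(i,k)+V(k,j)$. These sums satisfy
\begin{equation}\label{eq:rowcol}
\sigma_{ikj}=\sigma_{ik1}+\sigma_{1kj}-\sigma_{1k1}.
\end{equation}
Apply Lemma \ref{lem:interp} over $\F_p$ to the \emph{linear} map
\[
f(U,V)=\big(\sigma_{ikj}:\ k\in[K],\ i=1\text{ or }j=1\big),
\]
for which $e=1$ and $d=K(L+M-1)$. Since $\ell$ is injective, the shares of $U_s$ and
$V_s$ are valid shares of $\bA_s$ and $\bB_s$. From $f(U_s,V_s)$ the user obtains every
$\sigma_{ikj}$ by \eqref{eq:rowcol}, and hence every product
$\bA_s(i,k)\bB_s(k,j)$. Summing over $k$ gives $\bA_s\bB_s$, with no error.

An element of $\F_p$ costs $\log_qp$ symbols,\footnote{This is the accounting used in
\cite{JJ}. If whole $q$-ary symbols are required, repeating the scheme over many
batches makes the rounding negligible.} and $\log_qp\to1$ as $q\to\infty$. Therefore
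\[
\frac SD=\frac{N-X}{NK(L+M-1)\log_qp}\ \longrightarrow\ \frac{1-X/N}{K(L+M-1)} .
\]
This proves the lower bound in Theorem \ref{thm:bound}, and so completes the proof of
Theorem \ref{thm:main}.\qed

\section{Conclusion}
The two rates $1-X/N$ and $1-2X/N$ in the theorem of Jia and Jafar are the cases of
degree one and degree two of the same interpolation formula. Outer products attain the
higher rate because entrywise logarithms make them linear at no asymptotic cost in
size. The converse bounds follow from one cut at $X$ servers and one recursion over
blocks of columns. The two sides of Theorem \ref{thm:bound} do not meet in general. In
particular, we do not determine the capacity for square matrices with $L=K=M>1$, a
question raised in \cite{JJ}.

\end{document}
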